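\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Coarse entropy and the size of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coarse entropy measures how many paths in a metric space can be told apart from far away. Geller, Misiurewicz, and Sawicki showed that its only values are zero and infinity, and they determined which one occurs for every space that has bounded geometry or is quasigeodesic. We give a short proof of their characterisation, starting from the definitions. It rests on one counting lemma, which says that the entropy at any fixed pair of scales bounds the size of all separated sets at once. The proof also gives a comparison of entropy and growth with optimal constants.
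\end{abstract}

\maketitle

\section{Introduction}

In~\cite{GM}, Geller and Misiurewicz introduced a large-scale counterpart of topological entropy. Applied to the identity map, it becomes an invariant $h_\infty(X)$ of a metric space $X$, which they studied together with Sawicki in~\cite{GMS}. The main theorem of that paper \cite[Theorem~5.4]{GMS} concerns spaces of bounded geometry. Fix a step size and count the points that can be reached in $l$ steps, maximising over all starting points accessible from a basepoint. If this number is subexponential in $l$ for every step size, then $h_\infty(X)=0$, and otherwise $h_\infty(X)=\infty$. A companion result \cite[Corollary~5.12]{GMS} settles all quasigeodesic spaces. We reprove both results in full.

The harder half of the theorem is that exponential growth forces infinite entropy. The proof in~\cite{GMS}, the only earlier one known to us, selects a sequence of exponentially large balls and thins it out until its $R$th term is much larger than all balls of radius $R$. It then builds separated families of accelerated excursions into these balls, and passes to a limit in which the centre, the radius, and the separation constant $R$ move together. The construction is carried out a second time for spaces without bounded geometry. The vanishing half is obtained by building spanning families of paths and using a second formula for the entropy, proved in~\cite{GM}.

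We estimate in the opposite direction: we freeze the step size and the separation constant, and let the entropy bound the geometry (Lemma~\ref{key}). The resulting inequality holds for every ball, so no balls have to be selected and no subsequences appear. The size of $R$-balls enters only as a factor independent of $l$, which does not affect growth rates. The same lemma shows at once that a quasigeodesic space of finite entropy has a net of bounded geometry. Spanning families are not needed, and no earlier result on coarse entropy is assumed.

The two elementary operations on paths that we use are not new. Recording every $l$th point of a path is standard, and it occurs in \cite[Theorem~3.6]{GM} and \cite[Theorem~5.4]{GMS}. Returning many times to one separated set is the idea of \cite[Example~4.8 and Theorems~5.2 and~5.11]{GMS}. Our contribution is the estimate at fixed scales that replaces the surrounding arguments. It is analogous to Bowen's bound on separated sets in systems with specification~\cite{Bowen}. Comparisons of entropy with volume growth are classical for geodesic flows; see~\cite{Manning}.

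Sections~\ref{sec:entropy} and~\ref{sec:metric} contain the definitions, with brief proofs of some known general facts. In Section~\ref{sec:examples}, two trees show that our constants cannot be improved. The whole proof of the main theorem is in Section~\ref{sec:bounded}; from the preceding sections it needs only the definitions and inequality~\eqref{sample}. Section~\ref{sec:unbounded} completes the quasigeodesic case.

\section{The coarse entropy of a metric space}\label{sec:entropy}

Throughout, $(X,d)$ is a metric space with a basepoint $x$, the numbers $\delta$ and $R$ are positive, and $l,m\in\NN=\{1,2,\dots\}$. All infinite cardinalities are recorded as $\infty$.

A sequence $u=(u_0,\dots,u_n)$ is a \emph{$\delta$-pseudoorbit} of length $n$ of a map $f\colon X\to X$ if $d(f(u_i),u_{i+1})\le\delta$ for all $i<n$. For sequences of equal length, put $d(u,u')=\max_i d(u_i,u'_i)$. Call a set of points or of sequences \emph{$R$-separated} if no two distinct members are at distance less than $R$. Let $s(f,n,R,\delta)$ be the supremum of the sizes of $R$-separated sets of $\delta$-pseudoorbits of length $n$ with $u_0=x$. Following~\cite{GM}, put
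\[
h_\infty(f)=\lim_{\delta\to\infty}\lim_{R\to\infty}\limsup_{n\to\infty}\frac1n\log s(f,n,R,\delta).
\]
The basepoint is immaterial, since for large $\delta$ any other given point can be prepended to all these pseudoorbits.

When $f$ is the identity, we omit it from the notation and speak of \emph{$\delta$-paths}. A $\delta$-path can always be lengthened by repeating its last point. We give names to the intermediate limits:
\[
h(\delta,R)=\limsup_{n\to\infty}\frac1n\log s(n,R,\delta),
\qquad h(\delta)=\lim_{R\to\infty}h(\delta,R).
\]
The \emph{coarse entropy of $X$} is $h_\infty(X)=\lim_{\delta\to\infty}h(\delta)$. By monotonicity, $h(\delta)=\inf_R h(\delta,R)$ and $h_\infty(X)=\sup_\delta h(\delta)$.

The \emph{$l$-sample} of a $\delta$-path $u$ of length $n$ is the $l\delta$-path
\[
u^{(l)}=(u_0,u_l,u_{2l},\dots,u_{\floor{n/l}l}).
\]
Every term of $u$ comes fewer than $l$ steps after a sampled term. Hence any two $\delta$-paths of the same length satisfy
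\begin{equation}\label{sample}
d(u,w)<d\big(u^{(l)},w^{(l)}\big)+2l\delta.
\end{equation}

The next statement \cite[Theorem~2.1 and Lemma~2.7]{GMS} explains why it is enough to consider the identity. It will not be used later. The two maps in its proof are taken from~\cite{GMS}.

\begin{prop}
We have $h_\infty(X)\in\{0,\infty\}$, and $h_\infty(f)=h_\infty(X)$ for every distance-preserving map $f\colon X\to X$.
\end{prop}

\begin{proof}
By~\eqref{sample}, $s(n,R+4\delta,\delta)\le s(\floor{n/2},R,2\delta)$. Thus $h_\infty(X)\le\frac12h_\infty(X)$, which gives the first assertion. The map $(u_i)\mapsto(f^i(u_i))$ turns $\delta$-paths into $\delta$-pseudoorbits of $f$. For $\delta\ge d(x,f(x))$, the map
\[
(x,u_1,\dots,u_n)\mapsto\big(x,f(x),\dots,f^n(x),f^{n-1}(u_1),\dots,f(u_{n-1}),u_n\big)
\]
turns $\delta$-pseudoorbits of $f$ into $\delta$-paths of twice the length. Both maps preserve distances and the starting point. So $h_\infty(X)\le h_\infty(f)\le2h_\infty(X)$, and the second assertion follows from the first.
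\end{proof}

\section{Metric spaces}\label{sec:metric}

We write $B(y,r)$ for the closed ball, and say that $X$ has \emph{bounded geometry} if $\sup_{y\in X}|B(y,r)|<\infty$ for every $r$. A connected graph is regarded as its vertex set with the path metric.

\begin{defi}
Let $B_\delta(y,l)$ be the set of endpoints of $\delta$-paths of length $l$ starting at $y$, and let $[x]_\delta=\bigcup_l B_\delta(x,l)$. Put
\[
V_\delta(l)=\sup_{y\in[x]_\delta}|B_\delta(y,l)|,
\qquad v(\delta)=\limsup_{l\to\infty}\frac1l\log V_\delta(l).
\]
\end{defi}

The rest of this section is standard material, needed only for the statements about quasigeodesic spaces.

A \emph{coarse embedding} is a map $f\colon X\to Y$ such that
\[
\rho_-(d(y,z))\le d(f(y),f(z))\le\rho_+(d(y,z))\qquad(y,z\in X)
\]
for some nondecreasing $\rho_\pm\colon[0,\infty)\to\RR$ with $\rho_-(t)\to\infty$ as $t\to\infty$. We may take $\rho_+>0$. It is a \emph{coarse equivalence} if, moreover, all of $Y$ lies within some fixed distance of $f(X)$. In that case there is a coarse equivalence $Y\to X$ as well. When $\rho_\pm$ can be taken affine, we speak of a \emph{quasi-isometric embedding} and a \emph{quasi-isometry}.

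\begin{lem}[{\cite[Corollary~3.2]{GM}}]\label{invariance}
If $X$ and $Y$ are coarsely equivalent, then $h_\infty(X)=h_\infty(Y)$.
\end{lem}

\begin{proof}
Take $f(x)$ as the basepoint of $Y$. Applying $f$ to paths gives $h_X(\delta,R)\le h_Y(\rho_+(\delta),\rho_-(R))$ as soon as $\rho_-(R)>0$. Therefore $h_\infty(X)\le h_\infty(Y)$, and the roles of the spaces can be exchanged.
\end{proof}

The space $X$ is \emph{quasigeodesic} if any two points $y,z$ are the images of the endpoints under a quasi-isometric embedding $[0,d(y,z)]\to X$, with the same affine $\rho_\pm$ for all pairs. Cutting the interval into $l$ equal pieces shows that, for $\delta_0=\rho_+(1)$,
\begin{equation}\label{qg}
B(y,l)\subseteq B_{\delta_0}(y,l)\quad\text{for all $y\in X$ and $l\in\NN$.}
\end{equation}
In particular, $[x]_{\delta_0}=X$. Connected graphs are quasigeodesic and satisfy~\eqref{qg} with $\delta_0=1$.

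\begin{lem}[{cf.\ \cite[Proposition~3.16]{GMS}}]\label{graph}
A quasigeodesic space $X$ that is coarsely equivalent to a space of bounded geometry is quasi-isometric to a connected graph of bounded degree.
\end{lem}

\begin{proof}
Let $f$ be a coarse equivalence from $X$ to a space of bounded geometry. Choose $R$ with $\rho_-(R)>0$ and a maximal $R$-separated set $Z\subseteq X$; every point of $X$ is within $R$ of a point of $Z$. Since $f$ injects $Z\cap B(z,r)$ into $B(f(z),\rho_+(r))$, the space $Z$ has bounded geometry. Joining distinct points of $Z$ at distance at most $\delta_0+2R$ therefore gives a graph $G$ of bounded degree. By~\eqref{qg}, distinct $z,z'\in Z$ are joined by a $\delta_0$-path of length $\ceil{d(z,z')}$, and we can move each of its interior points by at most $R$ into $Z$. So $G$ is connected and $d/(\delta_0+2R)\le d_G\le d+1$ on $Z$. Thus the inclusion $G\to X$ is a quasi-isometry.
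\end{proof}

\section{Examples}\label{sec:examples}

We will see that $h(\delta)\le v(\delta)\le2h(\delta)$ for spaces of bounded geometry. The following trees show that both extremes occur, even for one and the same function $V_1$.

\begin{ex}\label{trees}
Let $T$ be the $3$-regular tree. Let $T'$ be the canopy tree~\cite{AW}: its vertices are the pairs $(k,i)$ of nonnegative integers, and $(k,i)$ is joined to its parent $(k+1,\floor{i/2})$. In both trees $V_1(l)=3\cdot2^l-2$, so $v(1)=\log2$.
\end{ex}

\begin{claim}
We have $h(1)\ge\log2$ for $T$, and $h(1)\le\frac12\log2$ for $T'$.
\end{claim}

\begin{proof}
Let $n>R$ be integers. In $T$, extend each geodesic of length $n-R$ starting at $x$ to one of length $n$. The extensions are $R$-separated, so $s(n,R,1)\ge2^{n-R}$.

In $T'$, give the vertex $(k,i)$ the weight $\omega(k,i)=2^{k/2}\ge1$. Every point of $B(y,l)$ is reached from $y$ by $a$ steps up followed by $b$ steps down, where $a+b\le l$. For given $a$ and $b$ there are at most $2^b$ such points, each of weight $2^{(a-b)/2}\omega(y)$. So $B(y,l)$ has total weight at most $M\omega(y)$, where $M=(l+1)^22^{l/2}$. By induction on $p$, the weight of the endpoint, summed over all $l$-samples of length $p$ of $1$-paths from $x$, is at most $M^p\omega(x)$. This also bounds the number of such samples. By~\eqref{sample}, $h(1,2l)\le\frac1l\log M$, which tends to $\frac12\log2$ as $l\to\infty$.
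\end{proof}

\section{Theorems}

\subsection{Bounded geometry}\label{sec:bounded}

The first two statements hold in every metric space.

\begin{lem}\label{key}
Let $A\subseteq[x]_\delta$ be $R$-separated, and suppose that any two points of $A$ are joined by a $\delta$-path of length $l$ in $X$. Then
\[
|A|\le e^{l\,h(\delta,R)}.
\]
\end{lem}

\begin{proof}
We may assume that $A$ is finite and nonempty. Fix a $\delta$-path from $x$ to a point of $A$, say of length $q$. For any word $(a_1,\dots,a_p)\in A^p$, it can be continued so as to be at $a_j$ at time $q+jl$ for $j=1,\dots,p$. Different words give paths at distance at least $R$, so $|A|^p\le s(q+pl,R,\delta)$. Take $p$th roots and let $p\to\infty$.
\end{proof}

\begin{prop}\label{sandwich}
For all $l\in\NN$ and $R\ge\delta>0$,
\begin{equation}\label{main-ineq}
e^{l\,h(\delta)}\le V_\delta(l)\le V_R(1)\,e^{2l\,h(\delta,R)}.
\end{equation}
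\end{prop}

\begin{proof}
By~\eqref{sample}, the members of a $2l\delta$-separated set of $\delta$-paths from $x$ have distinct $l$-samples. Each term of such a sample lies in $[x]_\delta$ and so leaves at most $V_\delta(l)$ choices for the next one. Hence $s(n,2l\delta,\delta)\le V_\delta(l)^{n/l}$, and $h(\delta)\le h(\delta,2l\delta)\le\frac1l\log V_\delta(l)$.

For the second inequality, let $y\in[x]_\delta$ and let $A$ be a maximal $R$-separated subset of $B_\delta(y,l)$. Any two of its points are joined through $y$ by a $\delta$-path of length $2l$, so $|A|\le e^{2l\,h(\delta,R)}$ by Lemma~\ref{key}. By maximality, the balls $B(a,R)=B_R(a,1)$ with $a\in A$ cover $B_\delta(y,l)$. Each of them has at most $V_R(1)$ points, because $A\subseteq[x]_R$.
\end{proof}

We can now read off the main theorem.

\begin{thm}[{\cite[Theorem~5.4]{GMS}}]\label{main}
Let $X$ be a metric space of bounded geometry, with any basepoint.
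\begin{enumerate}[(i)]
\item If $\lim_{l\to\infty}\frac1l\log V_\delta(l)=0$ for every $\delta>0$, then $h_\infty(X)=0$.
\item If $\limsup_{l\to\infty}\frac1l\log V_\delta(l)>0$ for some $\delta>0$, then $h_\infty(X)=\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The first inequality in~\eqref{main-ineq} gives $h(\delta)=0$ for every $\delta$.

(ii) Let $m\in\NN$ and $R\ge m\delta$. One step of size $m\delta$ can replace $m$ steps of size $\delta$, so the second inequality in~\eqref{main-ineq} gives
\[
V_\delta(l)\le V_{m\delta}(\ceil{l/m})\le V_R(1)\,e^{2\ceil{l/m}\,h(m\delta,R)}.
\]
By bounded geometry, $V_R(1)$ is finite. Taking growth rates in $l$, we get $v(\delta)\le\frac2m h(m\delta,R)$. Letting $R\to\infty$ yields $h_\infty(X)\ge h(m\delta)\ge\frac m2v(\delta)$. Here $v(\delta)>0$ and $m$ is arbitrary.
\end{proof}

\begin{rem}
For spaces of bounded geometry, \eqref{main-ineq} gives the announced bounds $h(\delta)\le v(\delta)\le2h(\delta)$, which are optimal by Example~\ref{trees}.

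The proof of (ii) uses only that cardinality is monotone and finitely subadditive, and that $V_R(1)<\infty$. Indeed, the bound on $v(\delta)$ is trivial unless $h(m\delta,R)$ is finite, and then the cover in the proof of Proposition~\ref{sandwich} is finite. So (ii) remains true for any metric space if cardinality is replaced, in the definition of $V_\delta$, by the outer measure of a Borel measure for which every $V_R(1)$ is finite. This recovers \cite[Theorem~5.2]{GMS}.
\end{rem}

For quasigeodesic spaces, ordinary balls suffice.

\begin{cor}[{\cite[Theorem~5.8]{GMS}}]\label{balls}
Let $X$ be quasigeodesic and of bounded geometry, and put $\beta(l)=\sup_{y\in X}|B(y,l)|$. Then $h_\infty(X)=0$ if $\frac1l\log\beta(l)\to0$, and $h_\infty(X)=\infty$ otherwise.
\end{cor}

\begin{proof}
We have $V_\delta(l)\le\beta(\ceil{\delta}l)$ by the triangle inequality, and $\beta(l)\le V_{\delta_0}(l)$ by~\eqref{qg}. Apply Theorem~\ref{main}.
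\end{proof}

\subsection{Unbounded geometry}\label{sec:unbounded}

The remaining quasigeodesic spaces require no further construction, since Lemma~\ref{key} already covers them.

\begin{thm}[{\cite[Theorem~5.11 and Corollary~5.12]{GMS}}]
Let $X$ be quasigeodesic.
\begin{enumerate}[(a)]
\item If no space of bounded geometry is coarsely equivalent to $X$, then $h_\infty(X)=\infty$.
\item In the opposite case, $X$ is quasi-isometric to a connected graph $G$ of bounded degree. For any such $G$, we have $h_\infty(X)=0$ if
\[
\lim_{l\to\infty}\frac1l\log\sup_{y\in G}|B_G(y,l)|=0,
\]
and $h_\infty(X)=\infty$ otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Suppose that $h_\infty(X)<\infty$. Take $\delta_0$ as in~\eqref{qg}, choose $R$ with $h(\delta_0,R)<\infty$, and let $Z$ be a maximal $R$-separated subset of $X$. By~\eqref{qg} and Lemma~\ref{key},
\[
|Z\cap B(z,l)|\le e^{2l\,h(\delta_0,R)}\qquad(z\in Z,\ l\in\NN).
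\]
Thus $Z$ has bounded geometry. By maximality, the inclusion $Z\to X$ is a coarse equivalence, contrary to the assumption.

(b) The graph exists by Lemma~\ref{graph}. We have $h_\infty(X)=h_\infty(G)$ by Lemma~\ref{invariance}, and Corollary~\ref{balls} applies to $G$.
\end{proof}

\end{document}
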